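\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A (Brill-Noether Theorem for \'etale double covers)}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\tg}{\tilde g}

\begin{document}

\title{A study of the Brill-Noether Theorem on cyclic \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\to C$ be a general cyclic \'etale cover of degree $n$, let $\tg$ be the genus of $X$, let $d\leq \tg-1$ and let $\rho=\tg-(r+1)(\tg-d+r)$.
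The variety $W^r_d(X)$ is non-empty if $\rho\geq 0$, and Schwarz proved that it is empty if $\rho<-r$.
We study the gap between these two bounds.
For $d\neq \tg-1$ we prove that $W^r_d(X)$ is empty as soon as $\rho<1-n$, whatever the value of $r$.
This is sharp for every $n$.

For double covers we determine the dimension of $W^r_d(X)$ for all $r$ and $d$, with one exception: if $\rho=-1$, $d$ is odd and $r\geq 3$, we only prove that $W^r_d(X)$ is finite.
We also prove that, outside degree $\tg-1$, the Petri map of a general \'etale double cover is injective for all but finitely many line bundles.
\end{abstract}

\begin{subject}
14H51, 14H30, 14H40
\end{subject}

\begin{keywords}
Brill-Noether theory, \'etale covers, Petri map, Prym curves, chains of cycles
\end{keywords}

\section{Introduction}\label{section1}

Let $X$ be a smooth complex curve of genus $\tg$ and let $W^r_d(X)$ be the variety of line bundles of degree $d$ with at least $r+1$ independent sections.
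By Serre duality it suffices to consider $d\leq \tg-1$.
Throughout the paper we assume this, we assume $r\geq 1$, and we write
\[
\rho=\tg-(r+1)(\tg-d+r).
\]
On a general curve $W^r_d(X)$ has dimension $\rho$ and it is empty for $\rho<0$ (see \cite{GH}).
Moreover all Petri maps
\[
\mu_L:H^0(L)\otimes H^0(K_X\otimes L^{-1})\to H^0(K_X)
\]
are injective (see \cite{Gi}), and $W^r_d(X)$ is irreducible for $\rho>0$ (see \cite{FL}).

Now let $X\to C$ be a connected cyclic \'etale cover of degree $n\geq 2$ of a general curve $C$ of genus $g\geq 2$, so that $\tg=n(g-1)+1$.
The problem is to find out what becomes of those theorems for $X$.
For double covers they are known to fail in two ways.
First, $W^r_{2g-2}(X)$ contains the Prym-Brill-Noether variety.
By the theorems of Welters and Bertram (see \cite{We}, \cite{Be}) this variety has dimension $g-1-\binom{r+1}{2}=(\rho+r)/2$, so it is non-empty for $\rho\geq -r$.
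Second, for even $g$ the curve $X$ has a $g^1_g$, for which $\rho=-1$, while for odd $g$ it has none (see \cite{AF}).

In the other direction, Schwarz proved for every $n$ that $W^r_d(X)$ is empty if $\rho<-r$ (see \cite{Sc}).
Double covers have since been used to distinguish Brill-Noether loci in the moduli space of curves (see \cite{BH}).
As far as we know, the bound of Schwarz is the best general one so far.
It leaves the range $-r\leq\rho<0$ open, and this range grows with $r$.
We show that for double covers such a large deficiency occurs only in the degree of the Prym variety.

\begin{thmA}
Let $X\to C$ be a general \'etale double cover of a curve of genus $g\geq 2$.
\begin{enumerate}
\item Let $d=2g-2$. Then $W^r_d(X)$ is non-empty if and only if $\rho\geq -r$, and in that case its dimension is $\max\{\rho,(\rho+r)/2\}$.
\item Let $d<2g-2$. Then $W^r_d(X)$ is empty if $\rho\leq -2$, it has pure dimension $\rho$ if $\rho\geq 0$, and it is normal and irreducible if $\rho\geq 2$.
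\item Let $d<2g-2$ and $\rho=-1$. Then $W^r_d(X)$ is finite. It is non-empty if $d$ is even. It is empty if $d$ is odd and $r\leq 2$.
\end{enumerate}
\end{thmA}

One family of cases is not decided by this theorem.
If $\rho=-1$, $d$ is odd and $r\geq 3$, we expect the finite set $W^r_d(X)$ to be empty, but we do not prove it.

For covers of arbitrary degree $n$ we put
\[
e=\begin{cases} r & \text{if } d=\tg-1,\\ \min\{r,n-1\} & \text{if } d<\tg-1.\end{cases}
\]

\begin{thmB}
Let $X\to C$ be a general cyclic \'etale cover of degree $n$.
Then $W^r_d(X)$ is empty if $\rho<-e$, and otherwise its dimension is at most $\max\{\rho,(\rho+e)/2\}$.
If $\rho>e$ then it is normal and irreducible.
If $\rho=1-n$ and $n$ divides both $r+1$ and $d$, then it is non-empty.
\end{thmB}

So for $d<\tg-1$ the smallest value of $\rho$ occurring on general cyclic covers of degree $n$ is exactly $1-n$.
The upper bounds in both theorems come from the following substitute for Gieseker's Theorem.
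A set of negative dimension is understood to be empty.

\begin{thmC}
Let $X\to C$ be a general cyclic \'etale cover of degree $n$ and let $\kappa\geq 1$.
The set of $L\in\Pic^d(X)$ with $h^0(L)=r+1$ and $\dim\ker\mu_L=\kappa$ has dimension at most $e-\kappa$.
\end{thmC}

Our starting point is the way in which Coppens proves H. Martens' Theorem for chains of cycles (see \cite{Co}, Lemmas 3 and 4).
In a large family of special divisors he selects a member having a general point on many of the cycles.
Those cycles cannot occur in the displacement tableau from \cite{Pf1}, and he counts what is still possible on the other ones.
We apply this idea to the kernel of the Petri map.
The cycles are replaced by elliptic curves and the chain is closed up to a necklace, on which the covering group acts by rotation.
A family of dimension $w$ has a member with a general point on $w$ of the elliptic curves, and each of those points imposes a new linear condition on the kernel.
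The space on which the conditions are imposed is bounded by a second argument, in which we follow sections once around the necklace.

Some other ingredients also have a history.
The corresponding metric graph is the loop of loops from \cite{LPP}, and Jensen uses its rotational double cover to study Prym-Brill-Noether varieties in \cite{Je}.
The permutation in Lemma \ref{lemmaBasis} is, up to conventions, Pflueger's transmission permutation in genus 1 (see \cite{Pf2}).
Bounding a space of endomorphisms by restricting it to elliptic components is modelled on H. Larson's work on covers of $\mathbb{P}^1$ (see \cite{La}).
Our existence statements are direct applications of known results.
What is new are the upper bounds and their consequences.

Section \ref{section2} describes the degeneration and the linear algebra on one elliptic curve.
Section \ref{section3} contains the proof of Theorem C.
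Theorems A and B are deduced in Section \ref{section4}.

\section{Generalities}\label{section2}

We use the following facts, valid for every smooth curve $X$ (see \cite{ACGH}, Chapters IV, V and VII).
The scheme $W^r_d(X)$ is non-empty if $\rho\geq 0$ and connected if $\rho\geq 1$.
Each component has dimension at least $\rho$ and is not contained in $W^{r+1}_d(X)$.
If $h^0(L)=r+1$ then the tangent space at $L$ has dimension $\rho+\dim\ker\mu_L$.
If $W^r_d(X)$ has dimension $\rho\geq 0$ then it is Cohen-Macaulay and its class is a positive multiple of a power of the theta class.

Cyclic \'etale covers of degree $n$ correspond to pairs $(C,\eta)$ with $\eta\in\Pic^0(C)$ of order $n$.
Their moduli space $\mathcal{R}_{g,n}$ is finite over $\mathcal{M}_g$.
It is irreducible, because the symplectic group acts transitively on the elements of order $n$ in $(\mathbb{Z}/n\mathbb{Z})^{2g}$.
We write $N=n(g-1)=\tg-1$.

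\begin{definition}\label{defNecklace}
For $1\leq i\leq g-1$ fix an elliptic curve $E_i$ with points $p_i,q_i$ such that $\delta_i=q_i-p_i$ is not torsion.
Extend this periodically, with period $g-1$, to all $i\in\mathbb{Z}/N\mathbb{Z}$.
The necklace $X_0$ is obtained from the disjoint union of $E_1,\dots,E_N$ by identifying $q_{i-1}$ with $p_i$ for all $i$.
We call this point the $i$-th node, and we write $E_i^\circ=E_i\setminus\{p_i,q_i\}$.
\end{definition}

The rotation $i\mapsto i+g-1$ generates a group of order $n$ acting freely on $X_0$.
The quotient $C_0$ is a stable curve of genus $g$.
Let $R=\mathbb{C}[[\pi]]$, with fraction field $K$ and valuation $\val$.

\begin{lemma}\label{lemmaFamily}
Let $\mathcal{U}\subset\mathcal{R}_{g,n}$ be a dense open set.
There is a family of stable curves $\mathcal{X}\to\Spec R$ with special fibre $X_0$, whose generic fibre $X_K$ is a cover belonging to $\mathcal{U}$, such that the following holds.
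The completed local ring at the $i$-th node is $A_i=R[[u,v]]/(uv-\pi^{\ell_i})$, one has $\ell_{i+g-1}=\ell_i$, and
\begin{equation}\label{eqGeneric}
\sum_{i=1}^{g-1}c_i\ell_i\neq 0\quad\text{for all non-zero } (c_i)\in\mathbb{Z}^{g-1}\text{ with } |c_i|\leq n\tg^2 .
\end{equation}
\end{lemma}

\begin{proof}
After shrinking $\mathcal{U}$ we can assume it is the inverse image of an open subset of $\mathcal{M}_g$.
Take coordinates $t_1,\dots,t_{3g-3}$ on the Kuranishi space of $C_0$ such that the nodes have equations $uv=t_i$ for $i\leq g-1$.
The unramified cover $X_0\to C_0$ extends over this space.
There is a non-zero power series $F$ vanishing at all points where the curve is singular or the cover is not in $\mathcal{U}$.
The Newton polyhedron of $F$ has finitely many vertices.
Hence, for positive integer weights $(\ell_1,\dots,\ell_{3g-3})$ outside finitely many hyperplanes, $F$ has a unique monomial of least weight and (\ref{eqGeneric}) holds.
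We take the arc $t_i=\pi^{\ell_i}$, and afterwards we extend $\ell_1,\dots,\ell_{g-1}$ periodically to the nodes of $X_0$.
\end{proof}

The properties of a general cover that we prove by degeneration are constructible.
If such a property were false for the general cover, it would be false on some dense open set $\mathcal{U}$.
So it is enough to prove it for the geometric generic fibre of each family as in Lemma \ref{lemmaFamily}.
We replace $\pi$ by one of its roots whenever this is needed to define points or line bundles over $K$.
This multiplies all $\ell_i$ by the same integer, so (\ref{eqGeneric}) is preserved.
At the $i$-th node, $u$ is the coordinate on $E_i$ at $p_i$ and $v$ is the coordinate on $E_{i-1}$ at $q_{i-1}$.

Next we consider one component $(E,p,q)$, with $\delta=q-p$, and a line bundle $L$ of degree $d_E$ on $E$.
For $k\in\mathbb{Z}$ define $z_k\in E$ by
\[
L(-kp-(d_E-1-k)q)\cong\mathcal{O}_E(z_k).
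\]
The points $z_k=z_0+k\delta$ are distinct.

\begin{definition}\label{defIntegral}
We call $z_0$ the representing point of $L$.
We say $L$ is integral if $z_c=p$ for some $c\in\mathbb{Z}$.
In that case $c$ is unique, $z_{c+1}=q$, and we let $\tau$ be the transposition of $c$ and $c+1$.
If $L$ is not integral we let $\tau$ be the identity of $\mathbb{Z}$.
\end{definition}

On a chain of cycles, the integral points are the ones allowed on the cycles that occur in a displacement tableau.
We put $H=H^0(E^\circ,L)$ and $H'=H^0(E^\circ,K_E\otimes L^{-1})$.

\begin{lemma}\label{lemmaBasis}
The space $H$ has a basis $(e_k)_{k\in\mathbb{Z}}$ with $\ord_p e_k=k$ and $\ord_q e_k=d_E-1-\tau(k)$.
It is unique up to scaling and, in the integral case, up to adding a multiple of $e_{c+1}$ to $e_c$.
\end{lemma}

\begin{proof}
If $z_k\notin\{p,q\}$ we take the section of $\mathcal{O}_E(z_k)$ for $e_k$.
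In the integral case the section of $\mathcal{O}_E(z_c)$ gives $e_{c+1}$.
For $e_c$ we take a section of $L(-cp-(d_E-2-c)q)\cong\mathcal{O}_E(p+q)$ vanishing neither at $p$ nor at $q$.
For large $M$ the independent sections $e_{-M},\dots,e_M$ span the sections of $L(Mp-(d_E-1-M)q)$, since this bundle has degree $2M+1$.
So we have a basis.

The $e_k$ have distinct orders at $p$ and distinct orders at $q$.
Therefore a section whose orders at both points are at least those of $e_k$ is a combination of the $e_l$ with $l\geq k$ and $\tau(l)\leq\tau(k)$.
This means $l=k$, or $L$ is integral and $(k,l)=(c,c+1)$.
\end{proof}

A tensor $\psi=\sum s\otimes t\in H\otimes H'$ acts on $H$ by $s'\mapsto\sum\Res_p(ts')s$.
Elements of $H$ have all possible orders at $p$, so $H'$ embeds in the dual of $H$.
Hence $\psi$ is determined by this operator, and its rank as a tensor is its rank as an operator.
We write $\mu(\psi)=\sum st$, a regular differential on $E^\circ$.

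We call $\psi$ admissible if it lowers neither the order at $p$ nor the order at $q$ of any section.
By the end of the previous proof we then have
\begin{equation}\label{eqShape}
\psi(e_k)=\alpha(k)e_k,\quad\text{except that}\quad \psi(e_c)=\alpha(c)e_c+\nu e_{c+1}\ \text{ if $L$ is integral,}
\end{equation}
with $\alpha(k),\nu\in\mathbb{C}$.
We call the function $\alpha$ the diagonal of $\psi$.
The size of its support is at most the rank of $\psi$, and the diagonal of a product is the product of the diagonals.

Fix a non-zero holomorphic differential $\omega$ on $E$ and a differential $\omega'$ with simple poles at $p$ and $q$ only, having residue 1 at $p$.
Put $\varphi=\omega'/\omega$.

\begin{lemma}\label{lemmaLocal}
Let $\psi$ be admissible with diagonal $\alpha$ and assume $\mu(\psi)=0$.
\begin{enumerate}
\item One has $\sum_k\alpha(k)=0$. If $\alpha=0$ then $\psi=0$.
\item If $L$ is not integral then $\sum_k\alpha(k)\varphi(z_0+k\delta)=0$.
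\end{enumerate}
Moreover the functions $z\mapsto\varphi(z+k\delta)$ with $k\in\mathbb{Z}$ are linearly independent.
\end{lemma}

\begin{proof}
The sum $\sum\alpha(k)$ is the trace of $\psi$, which is $\Res_p\mu(\psi)$.
If $\alpha=0$ then $\psi$ has rank at most 1 by (\ref{eqShape}).
So $\psi=s\otimes t$, and $st=0$ gives $\psi=0$.

Assume $L$ is not integral.
The differential $\omega'-\varphi(z_l)\omega$ vanishes at $z_l$, the only zero of $e_l$ on $E^\circ$.
Hence $f_l=(\omega'-\varphi(z_l)\omega)/e_l$ belongs to $H'$.
The differential $f_le_k$ is regular at $p$ if $k>l$ and regular at $q$ if $k<l$.
So $\Res_p(f_le_k)$ is 0 for $k\neq l$, and it is 1 for $k=l$.
It follows that $\psi=\sum\alpha(k)e_k\otimes f_k$, and applying $\mu$ we obtain (2).

Finally, the poles of $\varphi(z+k\delta)$ are $p-k\delta$ and $p-(k-1)\delta$.
If $k$ is the largest index in a non-trivial linear combination, then the pole at $p-k\delta$ does not cancel.
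\end{proof}

A line bundle on $X_K$ need not extend to a line bundle on $\mathcal{X}$.
We use the following replacement.

\begin{definition}\label{defModel}
Let $L$ be a line bundle of degree $d$ on $X_K$.
A framed model of $L$ consists of an extension $\mathcal{L}$ of $L$ to the complement of the nodes in $\mathcal{X}$, generators $\sigma_i$ of $L$ over $A_i[1/\pi]$ and integers $\beta_i$, subject to two conditions.
\begin{enumerate}
\item The section $\sigma_i$ generates $\mathcal{L}$ along the branch $E_i$ of the $i$-th node, and $\pi^{\beta_i}\sigma_i$ generates $\mathcal{L}$ along the branch $E_{i-1}$.
\item Let $L_i$ be the extension of $\mathcal{L}|_{E_i^\circ}$ to $E_i$ which is generated by $\sigma_i$ at $p_i$ and by $\pi^{\beta_{i+1}}\sigma_{i+1}$ at $q_i$. Then the degrees $d_i=\deg L_i$ have sum $d$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemmaModel}
After a finite extension of $K$, every line bundle has a framed model.
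\end{lemma}

\begin{proof}
Write $L=\mathcal{O}(D)$, where $D=\sum n_PP$ and all $P$ are defined over $K$.
Let $\mathcal{L}$ be given by the closure of $D$.
Put $h_i=\prod(u-u(P))^{n_P}$ and $\beta_i=\sum n_P\val(u(P))$, where $P$ ranges over the points specializing to the $i$-th node.
Then $\sigma_i=1/h_i$ generates $L$ over $A_i[1/\pi]$.
Those points satisfy $0<\val(u(P))<\ell_i$.
So $h_i$ reduces to $u^{\sum n_P}$ on $E_i$, while $\pi^{-\beta_i}h_i$ reduces to a non-zero constant on $E_{i-1}$.
This proves (1).
Counting the zeros and poles of the rational section 1 of each $L_i$ proves (2).
\end{proof}

\section{The Petri map on a smoothing of the necklace}\label{section3}

In this section $L$ is a line bundle of degree $d$ on $X_K$ with a framed model.
We write
\[
U=H^0(L),\qquad V=H^0(K_X\otimes L^{-1}),
\]
and we assume $\dim U=a=r+1$.
Then $\dim V=b=\tg-d+r$ and $a\leq b\leq\tg$.
The objects from Section \ref{section2} attached to $L_i$ are denoted by $H_i,H_i',\tau_i,c_i,e_{i,k},\varphi_i$.

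Let $U_i\subset U$ and $V_i\subset V$ be the lattices of sections that are regular along $E_i$, as sections of $\mathcal{L}$ and of $\omega_{\mathcal{X}/R}\otimes\mathcal{L}^{-1}$.
Restriction embeds $U_i/\pi U_i$ in $H_i$ and $V_i/\pi V_i$ in $H_i'$.
At the $i$-th node, $s\in U$ and $t\in V$ have Laurent expansions
\begin{equation}\label{eqExpansion}
\begin{aligned}
s&=\Big(\sum_k s_ku^k\Big)\sigma_i=\Big(\sum_k \pi^{k\ell_i-\beta_i}s_kv^{-k}\Big)\pi^{\beta_i}\sigma_i,\\
t&=\Big(\sum_l t_lu^{-l}\Big)\sigma_i^{-1}\frac{du}{u}=-\Big(\sum_l\pi^{\beta_i-l\ell_i}t_lv^{l}\Big)(\pi^{\beta_i}\sigma_i)^{-1}\frac{dv}{v}.
\end{aligned}
\end{equation}
Let $\langle t,s\rangle=\sum_kt_ks_k\in K$ be the coefficient of $du/u$ in the differential $st$.

This pairing does not depend on $i$.
Indeed, the family $\mathcal{X}$ and the coordinates $u,v$ are convergent, so $H^0(K_X)$ is spanned over $K$ by convergent differentials.
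For those, the coefficient of $du/u$ is the period along the vanishing cycle of the node, divided by $2\pi\sqrt{-1}$ (here $\pi$ is the real number).
The vanishing cycles of two consecutive nodes are homologous.

We make $U\otimes V$ into an associative algebra, possibly without unit, by
\[
(s\otimes t)(s'\otimes t')=\langle t,s'\rangle\, s\otimes t'.
\]
It acts on $U$ from the left and on $V$ from the right.
The pairing maps $V_i\times U_i$ to $R$, and modulo $\pi$ it is $\Res_{p_i}$.
Therefore
\[
\Lambda=\bigcap_{i=1}^N\, (U_i\otimes_R V_i)
\]
is a lattice closed under multiplication.
Each $\phi\in\Lambda$ has reductions $\phi_i\in H_i\otimes H_i'$, and the maps $\phi\mapsto\phi_i$ are multiplicative.
All $\phi_i$ vanish if and only if $\phi\in\pi\Lambda$.

\begin{lemma}\label{lemmaAdmissible}
For $\phi\in\Lambda$ all $\phi_i$ are admissible, and their diagonals satisfy
\begin{equation}\label{eqMatch}
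\alpha_{i+1}(\tau_i(k)+1-d_i)=\alpha_i(k).
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=\sum s\otimes t$ and put $x_{kl}=\sum s_kt_l$ at the $i$-th node.
From $\phi\in U_i\otimes V_i$ we get $x_{kl}\in R$.
From $\phi\in U_{i-1}\otimes V_{i-1}$ and (\ref{eqExpansion}) we get $x'_{kl}=\pi^{(k-l)\ell_i}x_{kl}\in R$.
So modulo $\pi$ we have $x_{kl}=0$ for $k<l$ and $x'_{kl}=0$ for $k>l$.

On expansions at $p_i$ the operator $\phi_i$ acts by $u^l\mapsto\sum_kx_{kl}u^k$ modulo $\pi$.
Since $\Res_{p_{i-1}}=-\Res_{q_{i-1}}$ for regular differentials on $E_{i-1}^\circ$, on expansions at $q_{i-1}$ the operator $\phi_{i-1}$ acts by $v^{-l}\mapsto\sum_kx'_{kl}v^{-k}$ modulo $\pi$.
Neither of them lowers the order.
Since $x_{kk}=x'_{kk}$, the diagonal entry for order $k$ at $p_i$ equals the diagonal entry for order $-k$ at $q_{i-1}$.
Together with Lemma \ref{lemmaBasis} this gives (\ref{eqMatch}).
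\end{proof}

So $\alpha_1$ determines all $\alpha_i$, and we write $\alpha(\phi)=\alpha_1$.
The image $\alpha(\Lambda)$ is a finite-dimensional algebra of finitely supported functions $\mathbb{Z}\to\mathbb{C}$.
Such an algebra is spanned by the indicator functions of disjoint non-empty finite sets $S_1,\dots,S_j$, where $j\geq 0$.

\begin{definition}\label{defBlocks}
We call $S_1,\dots,S_j$ the blocks of $L$ and we write $m_\lambda=|S_\lambda|$.
If $\alpha(\phi)$ is the indicator function of $S_\lambda$, then $\alpha_i$ is the indicator function of a set $S_\lambda(i)$ with $m_\lambda$ elements.
We write $P_\lambda(i)$ for the sum of those elements.
\end{definition}

Each $\phi_i$ has rank at most $a$, hence
\begin{equation}\label{eqRank}
j\leq m_1+\dots+m_j\leq r+1 .
\end{equation}

\begin{lemma}\label{lemmaKernel}
The space $\alpha(\Lambda\cap\ker\mu_L)$ has the same dimension as $\ker\mu_L$, and it consists of functions with sum 0.
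In particular $j\geq 2$ if $\mu_L$ is not injective.
\end{lemma}

\begin{proof}
If $\phi\in\Lambda\cap\ker\mu_L$ then $\mu(\phi_i)=0$ for all $i$.
By Lemma \ref{lemmaLocal} the function $\alpha(\phi)$ has sum 0, and $\alpha(\phi)=0$ implies $\phi\in\pi\Lambda$.
So $\alpha$ is injective on the reduction modulo $\pi$ of the lattice $\Lambda\cap\ker\mu_L$.
\end{proof}

We now follow a block once around the necklace.
Let $\gamma_{i,k}\in\mathbb{C}^*$ be the leading coefficient of $e_{i,k}$ at $q_i$ divided by its leading coefficient at $p_i$.
Both are computed using the coordinates $u,v$ and the generators from Definition \ref{defModel}.
This number does not depend on the choice of the basis in Lemma \ref{lemmaBasis}.

\begin{lemma}\label{lemmaClosing}
Each block $S_\lambda$ satisfies
\[
\sum_{i=1}^NP_\lambda(i)\ell_i=m_\lambda\sum_{i=1}^N\beta_i\qquad\text{and}\qquad\prod_{i=1}^N\ \prod_{k\in S_\lambda(i)}\gamma_{i,k}=\pm1 .
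\]
\end{lemma}

\begin{proof}
We omit the index $\lambda$.
By (\ref{eqShape}) the kernel of $\alpha$ on $\Lambda/\pi\Lambda$ has square zero.
Since $R$ is complete, the indicator function of $S$ lifts to an idempotent $\epsilon\in\Lambda$.
By (\ref{eqShape}), for a suitable choice of $e_{i,c_i}$, the image of the projector $\epsilon_i$ is spanned by the $e_{i,k}$ with $k\in S(i)$.
This image is contained in $U_i/\pi U_i$, so it is the reduction of the direct summand $\epsilon U_i$ of $U_i$.
In particular $\epsilon U$ has dimension $m$.

Fix a basis of $\epsilon U$ and expand it at the $i$-th node as in (\ref{eqExpansion}).
Let $D_i$ be the determinant of the coefficients of the $u^k$ with $k\in S(i)$.
Let $D_i'$ be the determinant of the coefficients of the $v^{-k}$ with $k\in S(i)$.
Then
\[
D_i'=\pi^{P(i)\ell_i-m\beta_i}D_i .
\]
A change of basis multiplies all those determinants by the same factor.
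To compute $D'_{i+1}/D_i$ we can therefore use a basis of $\epsilon U_i$ reducing to the $e_{i,k}$ with $k\in S(i)$.
The orders of those sections at $p_i$ are the elements of $S(i)$.
By (\ref{eqMatch}) their orders at $q_i$ are the elements of $-S(i+1)$.
So modulo $\pi$, and up to the order of the rows, both matrices are triangular with the leading coefficients on the diagonal.
Hence $D_i\neq 0$, and $D'_{i+1}/D_i$ is a unit with residue $\pm\prod_{k\in S(i)}\gamma_{i,k}$.

The product of those units over all $i$ is equal to $\pi^{\sum_i(P(i)\ell_i-m\beta_i)}$.
So the exponent is 0 and the product is 1.
This gives both equalities.
\end{proof}

So far the lengths $\ell_i$ could have been arbitrary.
The next lemma uses (\ref{eqGeneric}), and it explains the special role of the degree $\tg-1$.
We define
\[
\theta_\lambda(i)=\sum_{k\in S_\lambda(i)}(\tau_i(k)-k).
\]
Each $\tau_i$ is the identity or an adjacent transposition, and the sets $S_\lambda(i)$ are disjoint.
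Hence $|\theta_\lambda(i)|\leq 1$, and also $|\sum_\lambda\theta_\lambda(i)|\leq 1$.
By (\ref{eqMatch}) we have
\begin{equation}\label{eqStep}
P_\lambda(i+1)-P_\lambda(i)=\theta_\lambda(i)+m_\lambda(1-d_i).
\end{equation}
By an orbit we mean a subset of $\mathbb{Z}/N\mathbb{Z}$ consisting of the $n$ indices in one residue class modulo $g-1$.

\begin{lemma}\label{lemmaDrift}
For each orbit $O$ the number $\frac{1}{m_\lambda}\sum_{i\in O}P_\lambda(i)$ does not depend on $\lambda$.
If $d\neq\tg-1$ then $j\leq n$, and in case $j=n$ all blocks have the same size.
\end{lemma}

\begin{proof}
Take two blocks and put $\Delta(i)=m_{\lambda'}P_\lambda(i)-m_\lambda P_{\lambda'}(i)$.
By Lemma \ref{lemmaClosing} we have $\sum_i\Delta(i)\ell_i=0$, so $\min\Delta\leq 0\leq\max\Delta$.
By (\ref{eqStep}) and (\ref{eqRank}) we have $|\Delta(i+1)-\Delta(i)|\leq m_\lambda+m_{\lambda'}\leq\tg$.
Therefore $|\Delta(i)|\leq\tg^2$ for all $i$.
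The lengths are constant on orbits, so (\ref{eqGeneric}) implies $\sum_{i\in O}\Delta(i)=0$ for each orbit $O$.
This is the first statement.

Put $\Theta_\lambda(O)=\sum_{i\in O}\theta_\lambda(i)$.
Comparing the orbits $O$ and $O+1$ by means of (\ref{eqStep}), we find that $\Theta_\lambda(O)/m_\lambda$ does not depend on $\lambda$.
On the other hand, summing (\ref{eqStep}) over all $i$ gives
\[
\sum_O\Theta_\lambda(O)=m_\lambda(d-N).
\]
Assume $d\neq N$ and $j\geq 1$.
Then there is an orbit $O$ for which $\Theta_1(O),\dots,\Theta_j(O)$ are non-zero integers of the same sign.
For this orbit
\[
j\leq\Big|\sum_\lambda\Theta_\lambda(O)\Big|\leq\sum_{i\in O}\Big|\sum_\lambda\theta_\lambda(i)\Big|\leq n .
\]
If $j=n$ then $|\Theta_\lambda(O)|=1$ for all $\lambda$, so all $m_\lambda$ are equal.
\end{proof}

Now we come to the choice of general points, in the spirit of \cite{Co}.

\begin{lemma}\label{lemmaGeneral}
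Let $Z\subset\Pic^d(X_{\overline K})$ be irreducible and locally closed of dimension $w$.
Assume all $L\in Z$ satisfy $h^0(L)=r+1$ and $\dim\ker\mu_L=\kappa\geq 1$.
Then some $L\in Z$ has a framed model with $j\geq w+\kappa+1$ blocks.
\end{lemma}

\begin{proof}
Let $G=\Pic^0_{\mathcal{X}/R}$ be the scheme of line bundles having degree 0 on each component.
It is a smooth separated group scheme over $R$, and its special fibre is an extension of $\prod_i\Pic^0(E_i)$ by $\mathbb{C}^*$ (see \cite{BLR}, Sections 9.2 and 9.4).
Fix $L^0\in Z$ and a framed model of it, and assume these and $Z$ are defined over $K$.
Let $Z_0$ be the special fibre of the closure of $Z\otimes(L^0)^{-1}$ in $G$.
This closure is integral, is flat over $R$ and contains the zero section.
So $Z_0$ is non-empty of pure dimension $w$.

Through each closed point $\xi_0$ of $Z_0$ there is a curve in the closure meeting the dense open subset $Z\otimes(L^0)^{-1}$.
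So, after a finite extension of $K$, the point $\xi_0$ is the restriction of a line bundle $\xi$ on $\mathcal{X}$ with $L=L^0\otimes\xi_K\in Z$.
Tensoring the framed model of $L^0$ with $\xi$ and with local generators of $\xi$, we obtain a framed model of $L$.
It satisfies $L_i=L^0_i\otimes\xi_0|_{E_i}$.

We claim that $Z_0\to\prod_i\Pic^0(E_i)$ has finite fibres.
By Lemma \ref{lemmaKernel} the bundle $L$ has a block $S$, and we consider the product in Lemma \ref{lemmaClosing}.
Rescaling a local generator of $\xi$ changes $|S|$ factors on each side of the node by inverse amounts, so this product only depends on $\xi_0$ and $S$.
The other line bundles on $X_0$ with the same restrictions to the $E_i$ are obtained by multiplying the gluing at one node by some $\zeta\in\mathbb{C}^*$.
This does not change the $L_i$, and it multiplies the product for $S$ by $\zeta^{\pm|S|}$.
So for each of the countably many sets $S$, only finitely many $\zeta$ give the value $\pm1$.
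The fibres are therefore countable, and hence finite.

It follows that there is a set $I$ of $w$ indices such that $Z_0$ dominates $\prod_{i\in I}\Pic^0(E_i)$.
Let $y_i\in E_i$ be the representing point of $L_i$.
We can choose $L\in Z$ such that $(y_i)_{i\in I}$ avoids any prescribed countable union of proper closed subsets of $\prod_{i\in I}E_i$.

We first require that $L_i$ is not integral for $i\in I$.
Next consider any positive integers $j,m_1,\dots,m_j$ and, for each $i\in I$, any disjoint sets $S_1(i),\dots,S_j(i)\subset\mathbb{Z}$ of sizes $m_1,\dots,m_j$.
They define the following linear system in the unknowns $x_1,\dots,x_j$:
\begin{equation}\label{eqSystem}
\sum_\lambda m_\lambda x_\lambda=0,\qquad \sum_\lambda x_\lambda\sum_{k\in S_\lambda(i)}\varphi_i(y_i+k\delta_i)=0\quad(i\in I).
\end{equation}
By the last statement of Lemma \ref{lemmaLocal}, a given non-zero vector does not satisfy the $i$-th equation for general $y_i$.
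Choosing the $y_i$ one after the other, we see that the space of solutions has dimension $\max\{0,j-1-w\}$ for $(y_i)$ in a dense open set.
There are only countably many systems (\ref{eqSystem}), and we require this for all of them.

For the line bundle $L$ chosen in this way, consider the system defined by its own blocks.
Write the elements of $\alpha(\Lambda\cap\ker\mu_L)$ in the basis of indicator functions of the blocks.
By Lemma \ref{lemmaLocal} they are solutions of (\ref{eqSystem}).
So Lemma \ref{lemmaKernel} gives $\kappa\leq\max\{0,j-1-w\}$.
Since $\kappa\geq 1$ the lemma follows.
\end{proof}

The following theorem is Theorem C from the introduction.

\begin{theorem}\label{theoremPetri}
On a general cyclic \'etale cover of degree $n$, the line bundles of degree $d$ with $h^0(L)=r+1$ and $\dim\ker\mu_L=\kappa\geq1$ form a set of dimension at most $e-\kappa$.
\end{theorem}

\begin{proof}
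It is enough to consider $X_{\overline K}$.
Apply Lemma \ref{lemmaGeneral} to a component of this locally closed set, of dimension $w$.
By (\ref{eqRank}) and Lemma \ref{lemmaDrift} the number of blocks is at most $e+1$.
Hence $w+\kappa+1\leq e+1$.
\end{proof}

For $n=2$ and $d<\tg-1$ we have $e=1$.
So in those degrees only finitely many line bundles have a non-injective Petri map, and each kernel has dimension 1.

\section{The varieties $W^r_d$ of a general cyclic cover}\label{section4}

We start with the upper bounds in Theorem B.

\begin{theorem}\label{theoremBound}
Let $X\to C$ be a general cyclic \'etale cover of degree $n$.
Each component of $W^r_d(X)$ has dimension at most $\max\{\rho,(\rho+e)/2\}$.
In particular $W^r_d(X)$ is empty if $\rho<-e$, and it has pure dimension $\rho$ if $\rho\geq e-1$.
If $\rho>e$ then it is normal and irreducible.
\end{theorem}

\begin{proof}
Let $L$ be a general point of a component of dimension $w$ and put $\kappa=\dim\ker\mu_L$.
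Then $h^0(L)=r+1$ and $w\leq\rho+\kappa$.
If $\kappa=0$ we obtain $w\leq\rho$.
If $\kappa\geq 1$ then Theorem \ref{theoremPetri} gives $\kappa\leq e-w$, hence $2w\leq\rho+e$.
This proves the statements on the dimension.

Assume $\rho>e$.
Then $W^r_d(X)$ is connected and Cohen-Macaulay of dimension $\rho$.
By Theorem \ref{theoremPetri}, its singular points outside $W^{r+1}_d(X)$ form a set of dimension at most $e-1\leq\rho-2$.
Replacing $r$ by $r+1$ decreases $\rho$ by $a+b+1\geq 5$ and increases $e$ by at most 1.
So the first part gives $\dim W^{r+1}_d(X)\leq\rho-2$.
By Serre's criterion $W^r_d(X)$ is normal.
Being connected, it is irreducible.
\end{proof}

The next lemma completes the proof of Theorem B.

\begin{lemma}\label{lemmaPullback}
Let $f:X\to C$ be a general cyclic \'etale cover of degree $n$.
If $\rho=1-n$ and $n$ divides $r+1$ and $d$, then $W^r_d(X)$ is non-empty.
\end{lemma}

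\begin{proof}
Since $b=N-d+a$ we can write $a=na'$ and $b=nb'$.
The condition $\rho=1-n$ becomes $g=na'b'$, and we have $d/n=g-1+a'-b'$.
The curve $C$ is general, so $W=W^{a'-1}_{d/n}(C)$ has codimension $a'b'$ and its class is a positive multiple of a power of the theta class.
Therefore any $n$ translates of $W$ have a positive intersection number.
So there is a line bundle $M$ with $M\otimes\eta^i\in W$ for $0\leq i<n$.
Then $f^*M$ has degree $d$ and $h^0(f^*M)=\sum_ih^0(M\otimes\eta^i)\geq na'=r+1$.
\end{proof}

Taking $a'<b'$ and $g=na'b'$ we find examples with $d<\tg-1$ for every $n$.
For double covers and small $r$ the lemma has a converse.
The case $r=1$ is known from \cite{AF}.

\begin{proposition}\label{propParity}
Let $X\to C$ be a general \'etale double cover.
If $\rho=-1$, $r\leq 2$ and $d$ is odd, then $W^r_d(X)$ is empty.
\end{proposition}

\begin{proof}
Otherwise $X_{\overline K}$ has a line bundle $L$ of degree $d$ with $h^0(L)=a=r+1$, for some family as in Lemma \ref{lemmaFamily}.
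We use the notation of Section \ref{section3}.
We have $ab=\tg+1=N+2$, so $\mu_L$ is not injective.
Also $d\neq N$ because $N$ is even.
By Lemmas \ref{lemmaKernel} and \ref{lemmaDrift} there are exactly two blocks, and they have the same size.
Since $a\leq 3$, (\ref{eqRank}) gives $m_1=m_2=1$.

The kernel $\mathfrak{n}$ of $\alpha$ on $\Lambda/\pi\Lambda$ has dimension $ab-2=N$.
An element of $\mathfrak{n}$ is determined by its coefficients $\nu_i$ from (\ref{eqShape}), one for each integral $L_i$.
Hence all $L_i$ are integral and $\nu_1,\dots,\nu_N$ are coordinates on $\mathfrak{n}$.

Lift the indicator function of $S_1\cup S_2$ to an idempotent $\epsilon\in\Lambda$.
As in the proof of Lemma \ref{lemmaClosing} it acts on $U$ as a projector of rank 2.
Its action on $V$ is a projector with the same trace, so it also has rank 2.
The map $T(\phi)=\phi\epsilon-\epsilon\phi$ is the difference of two commuting projectors of $\Lambda$.
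So it is diagonalizable of rank $2(a-2)+2(b-2)$, on $U\otimes V$ as well as on $\Lambda/\pi\Lambda$.
On $\Lambda/\pi\Lambda$ its image is contained in $\mathfrak{n}$, so its restriction to $\mathfrak{n}$ has that same rank.
By (\ref{eqShape}) this restriction multiplies $\nu_i$ by $\theta_1(i)+\theta_2(i)\in\{-1,0,1\}$.
Hence $\theta_1(i)+\theta_2(i)$ is odd for exactly $2(a+b-4)$ indices $i$.

Put $\Delta(i)=P_1(i)-P_2(i)$.
By (\ref{eqStep}) those indices are the ones for which $\Delta(i+1)-\Delta(i)$ is odd.
By Lemma \ref{lemmaDrift} we have $\Delta(i+g-1)=-\Delta(i)$.
So exactly $a+b-4$ of them lie in $\{1,\dots,g-1\}$.
Since $\Delta(g)-\Delta(1)=-2\Delta(1)$ is even, $a+b$ is even.
Then $d=N+a-b$ is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $d=2g-2$, so that $e=r$.
The upper bound and the emptiness for $\rho<-r$ follow from Theorem \ref{theoremBound}.
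Bertram's Theorem (see \cite{Be}) states that, if $g-1\geq\binom{r+1}{2}$, the line bundles on $X$ with norm $K_C$ and at least $r+1$ sections form a non-empty set of dimension at least $g-1-\binom{r+1}{2}$.
This number is $(\rho+r)/2$.
Together with the inequality $\dim W^r_d(X)\geq\rho$ for $\rho\geq 0$, this proves (1).

For $d<2g-2$ we have $e=1$.
So Theorem \ref{theoremBound} gives (2) and the finiteness in (3).
Assume $\rho=-1$ and $d$ is even.
Then $a-b=d-N$ and $ab=2g$ are even, so $a$ is even and Lemma \ref{lemmaPullback} applies.
The last statement of (3) is Proposition \ref{propParity}.
\end{proof}

A cyclic \'etale cover of even degree is an \'etale double cover of an intermediate curve, and Bertram's Theorem holds for all \'etale double covers.
So the same proof shows that, for every even $n$, the variety $W^r_{\tg-1}(X)$ is non-empty exactly for $\rho\geq -r$, with dimension $\max\{\rho,(\rho+r)/2\}$.

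In the case left open by Theorem A the two blocks can have a common size $m\geq 2$.
The count in the proof of Proposition \ref{propParity} then only shows that $md$ is even.
The first undecided case is the existence of a $g^3_{17}$ on the general \'etale double cover of a curve of genus 10.

\end{document}
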